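\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lem}[Prop]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}

\theoremstyle{remark}
\newtheorem{Rem}[Prop]{Remark}
\newtheorem{Problem}[Prop]{\bf Problem}

\DeclareMathOperator{\asdim}{asdim}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\numberwithin{equation}{section}

\begin{document}

\title[Left invariant metrics of infinite Assouad-Nagata dimension]
{Left invariant metrics of infinite Assouad-Nagata dimension by a counting argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Assouad-Nagata dimension, asymptotic dimension, nilpotent groups}
\subjclass[2020]{Primary 54F45; Secondary 20F69}

\begin{abstract}
Let $G$ be a countable group whose center is not locally finite. Higes proved
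that some proper left invariant metric on $G$ has infinite asymptotic
Assouad-Nagata dimension. We give a short proof from the definitions. The metric
comes from a single system of weights, and the lower bound for its dimension
comes from counting points in a finite box.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{Introduction}

Gromov's asymptotic dimension \cite{Gromov} takes the same value for all proper
left invariant metrics on a countable group \cite{Smith}. Its linearly controlled
variant, the asymptotic Assouad-Nagata dimension, goes back to \cite{Assouad} and
is more sensitive to the metric. For a polycyclic group with a word metric it is
the Hirsch length \cite{Higes-Peng}. Two questions of Dranishnikov, recorded in
\cite{Higes}, concern other metrics.

\begin{Problem}\label{First}
Is the Assouad-Nagata dimension of $\ZZ$ equal to one for all invariant metrics?
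\end{Problem}

\begin{Problem}\label{Second}
Does taking the product with $\ZZ$ raise the Assouad-Nagata dimension by exactly
one, whichever invariant metric $\ZZ$ carries?
\end{Problem}

Higes answered both negatively by means of the following result.

\begin{Thm}[Higes \cite{Higes}]\label{Intro}
Every countable group $G$ whose center is not locally finite carries a proper left
invariant metric $d_G$ with $\asdim_{AN}(G,d_G)=\infty$.
\end{Thm}

The proof in \cite{Higes} builds an infinite sequence of metrics and passes to a
limit that contains exact rescaled copies of large balls of $\ZZ^n$. These copies
give a cube $[-1,1]^n$ in an asymptotic cone. The conclusion then follows from a
theorem of Dydak and Higes on the dimension of cones \cite{Dydak-Higes} and from the
fact that the cube has covering dimension $n$.

The proof in this note uses no limit of metrics, no asymptotic cone and no
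topology, nor a discrete substitute such as the Hex theorem. The key point is to
replace the balls of $\ZZ^n$ by boxes in which \emph{any} change of one coordinate
is a short step. For such boxes a count gives the lower bound. It is enough to
know that points differing in all coordinates are far apart, so no distance has to
be computed exactly, and all the weights can be assigned at once.

Several ideas come from earlier work. Giving small weights, in the sense of Smith
\cite{Smith}, to sparse powers of a central element is the idea of Higes
\cite{Higes}. Brodskiy, Dydak and Lang \cite{Brod-Dydak-Lang} obtained lower bounds
in wreath products from many short commuting elements whose products are long; they
conclude with a separation theorem of dimension theory. Dikranjan and Protasov
\cite[Theorem 3]{Dikranjan-Protasov} used a similar property of sparse sequences to
embed the Hamming space in abelian groups with certain coarse structures, which do
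not come from proper metrics. Dranishnikov and Sapir \cite[Theorem 3.8]{Dran-Sapir}
gave a lower bound without topology for $\bigoplus^\infty\ZZ$, using Ramsey's
theorem. The count we use instead is the familiar one from hat guessing games (see
\cite{Hats}). None of these results is needed below.

Section \ref{Preliminaries} fixes the definitions and Section \ref{LowerBounds}
contains the count. In Section \ref{MainSection} we construct the metric and prove
Theorem \ref{Intro}. We also observe there that an infinite center suffices.

\section{Preliminaries}\label{Preliminaries}

Let $(X,d)$ be a metric space and $s>0$. Two points of $U\subset X$ belong to the
same {\it $s$-scale component} of $U$ if they are joined by a finite sequence in
$U$ whose consecutive terms are at distance less than $s$.

\begin{Def}
An increasing function $D:\RR_+\to\RR_+$ is an {\it $n$-dimensional control
function} of $X$ if for each $s>0$ one can write $X=U_0\cup\dots\cup U_n$ so that
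all $s$-scale components of all the $U_i$ have diameter at most $D(s)$. The
{\it asymptotic Assouad-Nagata dimension} $\asdim_{AN}(X,d)$ is the least $n$ for
which there is such a function of the form $D(s)=Cs+K$, and is $\infty$ if no $n$
works. Requiring $K=0$ defines the {\it Assouad-Nagata dimension} $\dim_{AN}(X,d)$.
\end{Def}

In particular $\dim_{AN}(X,d)\ge\asdim_{AN}(X,d)$.

A left invariant metric on a group $G$ is {\it proper} if its balls are finite,
which forces $G$ to be countable. Such metrics arise from weights as follows
\cite{Smith}. Take a family of generators of $G$, regarded as distinct formal
letters even when two of them are the same element of $G$. Give each letter and its
inverse a common weight $\ge1$, in such a way that only finitely many letters have
weight below any given bound. The weight of a word is the sum of the weights of its
letters. Let $\|g\|$ be the least weight of a word representing $g$. Then
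$d_G(g,h)=\|g^{-1}h\|$ is a left invariant metric, and it is proper because only
finitely many words have weight below a given bound.

\section{A lower bound for control functions}\label{LowerBounds}

\begin{Prop}\label{Count}
Let $D$ be an $n$-dimensional control function of $(X,d)$, and let
$B=I_1\times\dots\times I_m$, where each $I_k$ has $N>(n+1)m$ elements. Suppose
that $f:B\to X$ satisfies $d(f(x),f(y))<s$ whenever $x$ and $y$ differ in just one
coordinate. Then $d(f(x),f(y))\le D(s)$ for some $x,y\in B$ that differ in every
coordinate.
\end{Prop}

\begin{proof}
Take a cover $U_0,\dots,U_n$ of $X$ for the scale $s$. By shrinking the $U_i$ we
may assume that they are disjoint. Call $x,y\in B$ equivalent if $f(x)$ and $f(y)$
lie in the same $s$-scale component of the same $U_i$. Pick a representative in
each class, and let $b(x)$ be the representative of the class of $x$. It suffices
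to find an $x$ that differs from $b(x)$ in every coordinate.

Let $L\subset B$ be a line in direction $k$, obtained by fixing all coordinates but
the $k$-th. Points of $L$ that are sent into the same $U_i$ are equivalent, so $b$
takes at most $n+1$ values on $L$. The points of $L$ have distinct $k$-th
coordinates, so at most $n+1$ of them satisfy $x_k=b(x)_k$. There are $N^{m-1}$
lines in each of the $m$ directions. Hence at most $(n+1)mN^{m-1}<N^m$ points
$x\in B$ agree with $b(x)$ in some coordinate.
\end{proof}

\section{Main results}\label{MainSection}

To apply Proposition \ref{Count} we need many short central elements whose products
are long.

\begin{Lem}\label{Weights}
Let $G$ be a countable group with a central element $z$ of infinite order. There
are central elements $a_1,a_2,\dots$ and a proper left invariant metric
$d_G(g,h)=\|g^{-1}h\|$ on $G$ such that:
\begin{enumerate}
\item $\|a_i\|\le i^{1/4}$ for all $i$.
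\item $\|a_{i_1}^{\pm1}\cdots a_{i_p}^{\pm1}\|\ge p$ for all distinct indices
$i_1,\dots,i_p\ge p$ and all signs.
\end{enumerate}
\end{Lem}

\begin{proof}
Write $G=\{g_1,g_2,\dots\}$. Given $a_1,\dots,a_{j-1}$, let $F_j$ be the finite set
of elements represented by words of length at most $2j$ in
$g_1,\dots,g_j,a_1,\dots,a_{j-1}$ and their inverses. Put $a_j=z^q$, where $q>|e|$
for every $e$ with $z^e\in F_j$. Then $a_j\ne1$ and
\begin{equation}\label{Sparse}
\langle a_j\rangle\cap F_j=\{1\}.
\end{equation}
Give the letter $g_i$ weight $i$ and the letter $a_i$ weight $i^{1/4}$. The
resulting metric is proper and satisfies (1).

Suppose that the word $u=a_{i_1}^{\pm1}\cdots a_{i_p}^{\pm1}$ of (2) is equal in $G$
to a word $w$ of weight less than $p$. Then $w$ has fewer than $p$ letters and
involves no $g_i$ with $i\ge p$. Let $t_i$ be the exponent sum of the letter $a_i$
in $u^{-1}w$. One of the $p$ letters $a_{i_k}$ is missing from $w$, and for this
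letter $t_{i_k}=\pm1$. So there is a largest $j$ with $a_j^{t_j}\ne1$, and
$j\ge i_k\ge p$.

Since the $a_i$ are central, we can move all letters $a_i^{\pm1}$ with $i\ge j$ to
the front of $u^{-1}w$. This gives $a_j^{t_j}v=1$, where $v$ is a word of length
less than $2p\le 2j$ in $g_1,\dots,g_j,a_1,\dots,a_{j-1}$ and their inverses. Thus
$1\ne a_j^{t_j}\in F_j$, contrary to \eqref{Sparse}.
\end{proof}

We can now prove Theorem \ref{Intro}.

\begin{Thm}\label{MainTheorem}
Every countable group $G$ whose center is not locally finite carries a proper left
invariant metric $d_G$ with $\asdim_{AN}(G,d_G)=\infty$.
\end{Thm}

\begin{proof}
Abelian torsion groups are locally finite, so the center contains an element of
infinite order. Take $a_i$ and $d_G$ from Lemma \ref{Weights}, and let $D$ be an
$n$-dimensional control function of $(G,d_G)$. For $m>n+1$, split
$\{m^3+1,\dots,2m^3\}$ into sets $I_1,\dots,I_m$ of size $m^2>(n+1)m$ and define
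\[
f:I_1\times\dots\times I_m\to G,\qquad f(x)=a_{x_1}\cdots a_{x_m}.
\]
Then $f(x)^{-1}f(y)=\prod_k a_{x_k}^{-1}a_{y_k}$. If $x$ and $y$ differ in just one
coordinate, (1) gives $d_G(f(x),f(y))\le2(2m^3)^{1/4}<3m^{3/4}$. If they differ in
every coordinate, the product involves $2m$ distinct indices, all larger than
$m^3\ge2m$, and (2) gives $d_G(f(x),f(y))\ge2m$. By Proposition \ref{Count},
\[
D(3m^{3/4})\ge2m\qquad\text{for all } m>n+1.
\]
No function of the form $D(s)=Cs+K$ satisfies this.
\end{proof}

\begin{Rem}
The theorem holds for every countable group whose center $A$ is infinite, even if
$A$ is locally finite. Indeed, $|t_j|<2j$ in the proof of Lemma \ref{Weights}, so
that proof only requires an element $a_j\in A\setminus\{1\}$ such that
$a_j^t\in F_j$ and $|t|\le2j$ imply $a_j^t=1$. If $A$ has infinitely many subgroups
of some prime order $\ell$, one of them meets $F_j$ only in $1$, and we let $a_j$
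generate it. Otherwise the endomorphism $a\mapsto a^t$ of $A$ has finite kernel for
every prime $t$, hence for every $t\ne0$. Then only finitely many $a\in A$ have
$a^t\in F_j$ for some $0<|t|\le2j$, and any other element serves as $a_j$.
\end{Rem}

The case $G=\ZZ$ gives the negative answer to Problem \ref{First}, and also to
Problem \ref{Second} by taking the other factor to be trivial. We also recover the
application to nilpotent groups given in \cite{Higes}.

\begin{Cor}
A finitely generated nilpotent group has a proper left invariant metric of infinite
asymptotic Assouad-Nagata dimension exactly when it is infinite.
\end{Cor}

\begin{proof}
A finite group has a constant $0$-dimensional control function. An infinite
finitely generated nilpotent group has a central element of infinite order
\cite[Section 5.2]{Robinson}, so Theorem \ref{MainTheorem} applies.
\end{proof}

\end{document}
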